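\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\clW}{\mathring{W}}
\newcommand{\HG}{\operatorname{H}\!\clW}
\newcommand{\Haff}{\operatorname{H}(W)(q_1,q_2)}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Rec}{\operatorname{D}_L}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lc}{\Lambda^\vee}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

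\begin{document}

\title[Level $0$ quotients by column elimination]
{Level $0$ quotients of affine Hecke algebras\\ by column elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hivert, Schilling, and Thi\'ery showed that the level $0$
  representation maps an affine Hecke algebra onto the Hecke group
  algebra of the finite Weyl group $\clW$, unless the parameter $q$ is a
  root of unity of small order. We give a short, self-contained proof,
  valid whenever $q$ is not a root of unity of order at most the Coxeter
  number.

  The proof is a Gaussian elimination which needs one pivot matrix for
  each element of $\clW$. At $q=0$ the pivots are the elements of the
  $0$-Hecke monoid. At $q\ne0$ they come from the eigenvectors of one
  triangular matrix and a $2\times2$ computation. We use neither the
  dimension of the Hecke group algebra, nor the Bernstein presentation,
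  nor intertwining operators.
\end{abstract}

\maketitle

\section{Introduction}

In type $A_n$, the subject of this paper is a question about sorting. Two
neighboring letters of a permutation can be exchanged, by an operator
$s_i$, or put in decreasing order, by an operator $\pi_i$. Together these
operators generate the Hecke group algebra of Hivert and
Thi\'ery~\cite{HT06,HT09}. The combinations $T_i=(1-q)\pi_i+qs_i$, for
$1\le i\le n$, generate only a finite Hecke algebra. Closing the word into
a circle provides one more operator $T_0$, and one asks whether all the
$s_i$ and $\pi_i$ can now be recovered.

Hivert, Schilling, and Thi\'ery answered this for every irreducible affine
Weyl group $W$, with finite Weyl group $\clW$. The operators
$T_0,\dots,T_n$ define the level $0$ representation $\cl$ of the affine
Hecke algebra $\Haff$, where $q=-q_1/q_2$. By~\cite[Theorem~5.1]{HST09},
its image is the whole Hecke group algebra $\HG$, except when $q_1+q_2=0$
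and possibly when $q$ is a root of unity of order at most
$2\height(\theta^\vee)$.

Their proof, the only one we know of, compares dimensions. It takes
$\dim\HG$ from~\cite{HT09} and builds two bases of the image. For $q=0$,
the basis comes from shortest sorting words for cosets, which exist by a
transitivity theorem proved with alcove walks. For $q\ne0$, the
representation is identified with a calibrated principal series. The basis
then comes from paths in the calibration graph, and depends on the braid,
skew-commutation, and quadratic relations of the intertwining operators.

Our aim is to prove the following statement more simply. It contains
theirs, because the Coxeter number $h$ of $\clW$ is at most
$2\height(\theta^\vee)$ (Remark~\ref{remark.bound}).

\begin{theorem}
  \label{theorem.main}
  Assume that $(-q_1)^k\ne q_2^k$ for $k=1,\dots,h$. Then the morphism
  $\cl:\Haff\to\HG$ is surjective.
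\end{theorem}

We construct no basis and count no dimension. The first non-zero column of
a matrix in $\HG$ is invariant under a parabolic subgroup, and all such
columns are generated by the indicator function of that subgroup. So, by
elimination, it suffices to find one suitable matrix for each $w\in\clW$.
This reduction is the same for all $q$, and it settles $q=0$ at once. The
transitivity it needs follows by summing the linear relation between the
affine simple roots. For $q\ne0$, what remains is to check that two
explicit $2\times2$ matrices have no common eigenvector. Only textbook
facts on Weyl groups are quoted.

Several ingredients come from earlier work. The triangularity of the
operators $\pi_w$ and the description of $\HG$ by invariant subspaces are
due to Hivert and Thi\'ery. The use of transitivity, and of translation
elements with distinct eigenvalues to obtain projections, is due
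to~\cite{HST09}. A related connectivity argument appears in
Grosse-Kl\"onne's work on special representations in characteristic
$p$~\cite{GK14}. Writing translation elements as products of $R$-matrices
along an alcove walk follows Cherednik~\cite{Che05} and Lenart and
Postnikov~\cite{LP07}. Our $2\times2$ computation is an elementary form of
the rank one criterion behind~\cite{Kat81,Ram03}. Finally, the case of
roots of unity was taken up by Borie (see~\cite[Problem~5.2]{HST09}
and~\cite{Bor11}). We have not been able to consult his thesis, and we
claim no priority for the bound $h$.

Section~\ref{section.background} fixes the notation. In
Section~\ref{section.transitivity} we prove transitivity and deduce that
indicator functions generate the spaces of invariant functions.
Section~\ref{section.elimination} derives Theorem~\ref{theorem.main} from
the existence of pivots, and gives the pivots at $q=0$. Those for $q\ne0$
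are constructed in Section~\ref{section.triangular}.

\section{Weyl groups, Hecke group algebras, and the level $0$ representation}
\label{section.background}

The standard facts collected here can be found
in~\cite[Chapter~VI]{Bou68}, \cite[Chapters~1, 4, 7]{Hum90},
and~\cite[Chapter~2]{BB05}.

\subsection{Roots and Bruhat order}

Let $\Phi$ be a reduced irreducible root system with simple roots
$\alpha_1,\dots,\alpha_n$, highest root $\theta$, and Weyl group $\clW$.
Set $\alpha_0:=-\theta$, so that $\sum_{i=0}^n a_i\alpha_i=0$ for some
positive integers $a_i$. For $0\le i\le n$, let $s_i\in\clW$ be the
reflection in $\alpha_i$. We write $Q^\vee$ for the coroot lattice,
$\Lc_1,\dots,\Lc_n$ for the fundamental coweights, and $\rho$ for the half
sum of the positive roots. The height
$\height(\beta^\vee):=\ip{\beta^\vee,\rho}$ of a positive coroot lies
between $1$ and $h-1$, and equals $1$ only if $\beta$ is simple.

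Let $\le$ be the Bruhat order on $\clW$, and
$\Rec(w):=\{1\le j\le n\mid s_jw<w\}$ the left descent set of $w$. For
$J\subseteq\{1,\dots,n\}$, the parabolic subgroup $\clW_J$ has a longest
element $w_J$. We use three facts.
\begin{itemize}
\item[(B1)] For $\beta>0$, one has $us_\beta>u$ if and only if $u\beta>0$.
\item[(B2)] If $1\le i\le n$ and $ws_i<w$, then $\{u\mid u\le w\}$ is
  stable under $u\mapsto us_i$.
\item[(B3)] If $J=\Rec(w)$, then $w=w_Jx$ with
  $\ell(w)=\ell(w_J)+\ell(x)$. Moreover, $\{u\mid u\le w_J\}=\clW_J$.
\end{itemize}

\subsection{Alcove walks}

The hyperplanes $H_{\beta,m}:=\{y\mid\ip{y,\beta}=m\}$, for $\beta>0$ and
$m\in\ZZ$, cut the real span of the coroots into alcoves. The affine Weyl
group $W=Q^\vee\rtimes\clW$ permutes the alcoves simply transitively. The
fundamental alcove $A_\circ$ is defined by $0<\ip{y,\beta}<1$ for all
$\beta>0$, and its walls have outward normals
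$-\alpha_0,\dots,-\alpha_n$.

An \emph{alcove walk} is a sequence of adjacent alcoves. Its \emph{root
sequence} $\beta_1,\dots,\beta_r$ lists the roots normal to the
hyperplanes crossed, each oriented in the direction of the crossing. A
shortest walk between two alcoves crosses exactly the hyperplanes which
separate them, once each. Translation by a coweight maps walks to walks
and preserves root sequences. A walk starting at $A_\circ$ is encoded by a
word $i_1,\dots,i_r$ in the generators of $W$, and then
\begin{equation}
  \label{equation.rootSequence}
  \beta_k=-s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}).
\end{equation}
If it ends at $A_\circ+\lambda$ with $\lambda\in Q^\vee$, then the word
represents a translation, so $s_{i_1}\cdots s_{i_r}=1$ in $\clW$.

\subsection{The Hecke group algebra and the level $0$ representation}

Operators act on the right of the vector space $\CC\clW$. An element of
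$\clW$ acts by right multiplication. For $\alpha\in\Phi$, define
\begin{equation*}
  u.\pi_\alpha:=
  \begin{cases}
    us_\alpha & \text{if $u\alpha>0$,}\\
    u         & \text{if $u\alpha<0$,}
  \end{cases}
\end{equation*}
and set $\pi_i:=\pi_{\alpha_i}$ for $0\le i\le n$. Directly from the
definition, for $x\in\clW$,
\begin{equation}
  \label{equation.pi}
  x\pi_\alpha=\pi_{x\alpha}x,\qquad
  \pi_\alpha=\pi_{-\alpha}s_\alpha,\qquad
  \pi_\alpha+\pi_{-\alpha}=1+s_\alpha.
\end{equation}
The \emph{Hecke group algebra} $\HG\subseteq\End(\CC\clW)$ is generated by
the $s_i$ and $\pi_i$ with $1\le i\le n$. By~\eqref{equation.pi} it
contains every $\pi_\alpha$.

For $q_1,q_2\in\CC$, the affine Hecke algebra $\Haff$ has generators
$T_0,\dots,T_n$, subject to the braid relations of $W$ and to
$(T_i-q_1)(T_i-q_2)=0$. Its \emph{level $0$ representation} is
\begin{equation*}
  \cl:\Haff\to\HG,\qquad T_i\mapsto(q_1+q_2)\pi_i-q_1s_i.
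\end{equation*}
To see that it is well defined, note that each relation involves a proper
subset $K$ of $\{0,\dots,n\}$. The $\alpha_i$, $i\in K$, are the simple
roots of a reflection subgroup $\clW_K$. Every coset of $\clW_K$ has the
form $u\clW_K$ with $u\alpha_i>0$ for all $i\in K$. If $q_2\ne0$, the map
$ux\mapsto q_2^{-\ell(x)}T_x$, with $\ell$ the length in $\clW_K$,
identifies the span of this coset with the regular representation of the
Hecke algebra of $\clW_K$. So the relations hold for $q_2\ne0$, and by
continuity for $q_2=0$.

\begin{remark}
  Twisted affine Cartan matrices are also allowed in~\cite{HST09}, but give
  nothing new. At level $0$, the root $\alpha_0$ is always a negative
  multiple of the highest root or of the highest short root. In the second
  case, replace $\Phi$ by its dual. This rescales the roots by positive
  factors, and changes neither $h$ nor the operators $s_i$ and $\pi_i$.
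\end{remark}

When $q_2\ne0$ we put $q:=-q_1/q_2$, and from now on we write $T_i$ for
the operator
\begin{equation*}
  T_i:=(1-q)\pi_i+qs_i\qquad(0\le i\le n).
\end{equation*}
The image of $\cl$ is the algebra $\cA$ generated by these operators.

We identify an operator $f$ with its matrix, $u.f=\sum_v f(u,v)\,v$.
Matrices act on the left of column vectors, which we regard as functions
$\phi:\clW\to\CC$; thus $(f\phi)(u)=\sum_v f(u,v)\phi(v)$. For example,
\begin{equation}
  \label{equation.T}
  (T_i\phi)(u)=
  \begin{cases}
    \phi(us_i)                 & \text{if $u\alpha_i>0$,}\\
    q\phi(us_i)+(1-q)\phi(u)   & \text{if $u\alpha_i<0$.}
  \end{cases}
\end{equation}
The indicator function of $C\subseteq\clW$ is denoted by $\one_C$, and
$\delta_w:=\one_{\{w\}}$. The column $w$ of $f$ is $f\delta_w$.

\section{Transitivity and invariant functions}
\label{section.transitivity}

In this section $q$ is arbitrary. We begin with a reformulation of the
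transitivity theorem~\cite[Theorem~4.2]{HST09}, and a direct proof of it.

\begin{proposition}
  \label{proposition.transitive}
  Let $S\subseteq\clW$ be non-empty. Assume that $us_i\in S$ whenever
  $u\in S$, $0\le i\le n$, and $u\alpha_i<0$. Then $S=\clW$.
\end{proposition}

\begin{proof}
  Consider the identity $\sum_{u\in S}\sum_{i=0}^n a_i\,u\alpha_i=0$. When
  $us_i\in S$, the terms indexed by $(u,i)$ and $(us_i,i)$ cancel. By
  assumption, each remaining term is a positive multiple of a positive
  root. Hence no term remains, and $S$ is stable under all the $s_i$.
\end{proof}

For $J\subseteq\{1,\dots,n\}$, let $F_J$ be the space of functions such
that $\phi(s_ju)=\phi(u)$ for all $j\in J$ and $u\in\clW$. It is spanned
by the indicator functions of the cosets $\clW_Ju$.

\begin{corollary}
  \label{corollary.cyclic}
  Every function in $F_J$ has the form $a\one_{\clW_J}$ with $a\in\cA$.
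\end{corollary}

\begin{proof}
  Let $S$ be the set of all $u$ such that
  $\one_{\clW_Ju}\in\cA\one_{\clW_J}$; it contains $1$. Take $u\in S$ with
  $u\alpha_i<0$, and put $C:=\clW_Ju$. If $Cs_i=C$, then $us_i\in S$.
  Otherwise the reflection in $u\alpha_i$ is not in $\clW_J$, so no element
  of $\clW_J$ changes the sign of $u\alpha_i$. Then $v\alpha_i<0$ for all
  $v\in C$, and~\eqref{equation.T} gives
  \begin{equation*}
    T_i\one_C=(1-q)\one_C+\one_{Cs_i}.
  \end{equation*}
  Again $us_i\in S$. By Proposition~\ref{proposition.transitive},
  $S=\clW$.
\end{proof}

Conversely, invariance restricts the columns of a matrix in $\HG$.

\begin{lemma}
  \label{lemma.firstColumn}
  Let $b\in\HG$ and $w\in\clW$. If all the columns $v<w$ of $b$ vanish,
  then $b\delta_w\in F_{\Rec(w)}$.
\end{lemma}

\begin{proof}
  We first check that $\HG$ stabilizes each $F_{\{j\}}$. This is clear for
  $s_i$. For $\pi_i$, it suffices that $(s_ju).\pi_i$ be equal to
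  $s_j(u.\pi_i)$ or to $u.\pi_i$. If $u\alpha_i\ne\pm\alpha_j$, then
  $u\alpha_i$ and $s_ju\alpha_i$ have the same sign, and the first equality
  holds. Otherwise $s_ju=us_i$, and the second one holds.

  Now, for $j\in\Rec(w)$, the column $s_jw$ of $b$ vanishes. Therefore
  $b\delta_w=b(\delta_w+\delta_{s_jw})\in F_{\{j\}}$.
\end{proof}

\section{Surjectivity by column elimination}
\label{section.elimination}

Call $f\in\cA$ a \emph{pivot at $w$} if
\begin{equation*}
  f\delta_w=\one_{\clW_{\Rec(w)}}
  \qquad\text{and}\qquad
  f\delta_v=0\ \text{ unless $v\ge w$}.
\end{equation*}

\begin{proposition}
  \label{proposition.pivots}
  If $q^k\ne1$ for $k=1,\dots,h$, then there is a pivot at every
  $w\in\clW$.
\end{proposition}

We prove this below for $q=0$, and in Section~\ref{section.triangular} for
$q\ne0$. Let us first see how it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
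  Suppose that $q_2\ne0$. List the columns according to a linear extension
  of the Bruhat order. Take $b\ne0$ in $\HG$, let $w$ index its first
  non-zero column, and let $f$ be a pivot at $w$. By
  Lemma~\ref{lemma.firstColumn} and Corollary~\ref{corollary.cyclic}, there
  is $a\in\cA$ with $b\delta_w=af\delta_w$. The matrix $b-af$ lies in $\HG$,
  and its columns vanish up to and including $w$. Repeating this step, we
  reach the zero matrix. Hence $b\in\cA$.

  Suppose now that $q_2=0$, so $q_1\ne0$. By~\eqref{equation.pi}, the image
  of $\cl$ is generated by the operators $\pi_i-s_i=1-\pi_{-\alpha_i}$. Let
  $w_0$ be the longest element of $\clW$. Conjugation by the involution
  $u\mapsto w_0u$ fixes each $s_\alpha$ and exchanges $\pi_\alpha$ with
  $\pi_{-\alpha}$. It therefore preserves $\HG$ and reduces us to the case
  $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition.pivots} for $q=0$]
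  Here $T_i=\pi_i$, and $\pi_1,\dots,\pi_n$ give the right regular action of
  the $0$-Hecke monoid of $\clW$. That is, $\pi_u\pi_w=\pi_{u.\pi_w}$, where
  $\pi_w$ is the product of the $\pi_i$ along a reduced word for $w$. In this
  monoid $\pi_j\pi_y$ equals $\pi_y$ if $j\in\Rec(y)$, and $\pi_{s_jy}$ with
  $s_jy>y$ otherwise. Multiplying $\pi_w$ on the left by the letters of $u$,
  one at a time, shows that $u.\pi_w\ge w$, with equality exactly when
  $u\in\clW_{\Rec(w)}$. So $\pi_w$ is a pivot at $w$.
\end{proof}

\begin{remark}
  \label{remark.bound}
  The inequality $h\le2\height(\theta^\vee)$ holds whether $\theta^\vee$ is
  read as the highest coroot or as the coroot of the highest root. Indeed,
  for any dominant root $\gamma$ we have
  $2\height(\gamma^\vee)=\sum_{\beta>0}\ip{\gamma^\vee,\beta}$, a sum of
  non-negative terms. Take a saturated chain of roots from a simple root not
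  orthogonal to $\gamma$ up to $\theta$. Each of its $h-1$ members
  contributes at least $1$, and the last contributes at least
  $\ip{\gamma^\vee,\gamma}=2$.

  The remaining assertions of~\cite{HST09} on surjectivity are immediate. If
  $q_1+q_2=0$, the image of $\cl$ commutes with left multiplication by $s_1$,
  so it does not contain $\pi_1$. And when $\cl$ is surjective, so is its
  extension to the extended affine Hecke algebra.
\end{remark}

\section{Triangular operators and pivots for $q\ne0$}
\label{section.triangular}

Throughout this section, $q\ne0$ and $q^k\ne1$ for $k=1,\dots,h$. A matrix
$f$ is \emph{triangular} if $f(u,v)=0$ unless $u\le v$.

\subsection{Triangular operators from alcove walks}

For $\beta\in\Phi$, set $R_\beta:=q+(1-q)\pi_\beta$, so that
\begin{equation}
  \label{equation.R}
  u.R_\beta=
  \begin{cases}
    qu+(1-q)us_\beta & \text{if $u\beta>0$,}\\
    u                & \text{if $u\beta<0$.}
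  \end{cases}
\end{equation}
By~(B1), $R_\beta$ is triangular when $\beta>0$. By~\eqref{equation.pi}, we
have $T_i=R_{-\alpha_i}s_i$ and $xR_\beta=R_{x\beta}x$ for $x\in\clW$.
Moving all the reflections to the right gives
\begin{equation}
  \label{equation.walk}
  T_{i_1}\cdots T_{i_r}=R_{\beta_1}\cdots R_{\beta_r}\,s_{i_1}\cdots s_{i_r},
\end{equation}
with $\beta_1,\dots,\beta_r$ as in~\eqref{equation.rootSequence}.

Fix $1\le j\le n$. The hyperplanes separating $A_\circ$ from
$A_\circ+\Lc_j$ are the $H_{\beta,m}$ with $\beta>0$ and
$1\le m\le\ip{\Lc_j,\beta}$. One of them, $H_{\alpha_j,1}$, is a wall of
$A_\circ+\Lc_j$. Choose a shortest walk from $A_\circ$ to $A_\circ+\Lc_j$
which crosses this wall last, and let $Y_j$ be the product of the $R_\beta$
along its root sequence. Thus:
\begin{itemize}
\item[(Y)] $Y_j$ is a product of matrices $R_\beta$ with $\beta>0$, in which
  $R_\beta$ occurs $\ip{\Lc_j,\beta}$ times, and whose last factor is
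  $R_{\alpha_j}$.
\end{itemize}
In particular $Y_j$ is triangular. The positive roots $\beta$ with
$u\beta>0$ add up to $\rho+u^{-1}\rho$, so~\eqref{equation.R} yields
\begin{equation}
  \label{equation.diagonal}
  Y_j(u,u)=q^{\ip{\Lc_j,\,\rho+u^{-1}\rho}}.
\end{equation}

For a dominant $\lambda=\sum_j m_j\Lc_j$ in $Q^\vee$, set
$Y^\lambda:=Y_1^{m_1}\cdots Y_n^{m_n}$. Translates of the chosen walks
concatenate to a walk from $A_\circ$ to $A_\circ+\lambda$.
Applying~\eqref{equation.walk} to it shows that $Y^\lambda\in\cA$.

\begin{lemma}
  \label{lemma.separation}
  Some linear combination $X$ of the $Y^\lambda$ has pairwise distinct
  diagonal entries.
\end{lemma}

\begin{proof}
  Let $u\ne v$. By~\eqref{equation.diagonal}, the ratio
  $Y^\lambda(u,u)/Y^\lambda(v,v)$ is the value at $\lambda$ of the character
  $\lambda\mapsto q^{\ip{\lambda,u^{-1}\rho-v^{-1}\rho}}$ of $Q^\vee$. Choose
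  $1\le i\le n$ with $vu^{-1}\alpha_i<0$. At $\lambda=u^{-1}\alpha_i^\vee$,
  the exponent is $1-\height(vu^{-1}\alpha_i^\vee)$, which lies between $2$
  and $h$. So the character is not trivial. As the dominant elements generate
  $Q^\vee$, some $Y^\lambda$ has $Y^\lambda(u,u)\ne Y^\lambda(v,v)$. A generic
  linear combination then works for all pairs $u\ne v$ at once.
\end{proof}

\subsection{Eigenvectors and pivots}

Fix such an $X$, and let $p_w$ be its spectral projection for the eigenvalue
$X(w,w)$. Being a polynomial in $X$, the matrix $p_w$ is triangular and lies
in $\cA$. It has rank one and $p_w(w,w)=1$. Setting $\phi_w:=p_w\delta_w$, we
therefore have
\begin{equation}
  \label{equation.p}
  p_w(u,v)=\phi_w(u)\,p_w(w,v),
\end{equation}
which vanishes unless $u\le w\le v$. The function $\phi_w$ is an eigenvector
of $X$, is supported on $\{u\mid u\le w\}$, and satisfies $\phi_w(w)=1$. By
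Lemma~\ref{lemma.firstColumn}, it belongs to $F_{\Rec(w)}$.

The next lemma turns $\phi_w$ into the first column of a pivot, one letter
at a time.

\begin{lemma}
  \label{lemma.descent}
  Let $w=vs_i>v$ with $1\le i\le n$, and assume that $v\alpha_i$ is not a
  simple root. Then $\phi_v\in\cA\phi_w$.
\end{lemma}

\begin{proof}
  Put $k:=\height(v\alpha_i^\vee)$, so that $2\le k\le h-1$. Write $[f]$ for
  the $2\times2$ submatrix of $f$ with rows and columns $v,w$, and $[\phi]$
  for the column vector with entries $\phi(v),\phi(w)$. Nothing lies strictly
  between $v$ and $w$. Hence $f\mapsto[f]$ is multiplicative on triangular
  matrices, and $[\phi_w]$ is an eigenvector of $[X]$.

  By~\eqref{equation.R}, $[R_\beta]$ is diagonal for every positive
  $\beta\ne\alpha_i$. Since $v^{-1}\rho-w^{-1}\rho=k\alpha_i$,
  formula~\eqref{equation.diagonal} shows that $Y_j(v,v)/Y_j(w,w)$ equals $1$
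  for $j\ne i$, and $q^k$ for $j=i$. It now follows from~(Y) that $[Y_j]$ is
  scalar for $j\ne i$. Likewise $[Y_i]$ is a diagonal matrix times
  $[R_{\alpha_i}]$, and hence a scalar multiple of
  \begin{equation*}
    G:=\begin{pmatrix}q^{k-1}&0\\0&1\end{pmatrix}
       \begin{pmatrix}q&1-q\\0&1\end{pmatrix}.
  \end{equation*}
  Thus $[X]$ commutes with $G$. As $[X]$ has distinct eigenvalues, $[\phi_w]$
  is an eigenvector of $G$.

  On the other hand, \eqref{equation.T} gives $[T_i\phi_w]=[T_i][\phi_w]$,
  where $[T_i]=\left(\begin{smallmatrix}0&1\\q&1-q\end{smallmatrix}\right)$.
  The eigenvectors of $[T_i]$ are the multiples of $\binom{1}{1}$ and
  $\binom{1}{-q}$, and
  \begin{equation*}
    G\binom{1}{1}=\binom{q^{k-1}}{1},\qquad
    G\binom{1}{-q}=\binom{q^{k+1}}{-q}.
  \end{equation*}
  Since $q^{k\pm1}\ne1$, neither is an eigenvector of $G$. So $[\phi_w]$ is
  not an eigenvector of $[T_i]$.

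  Choose $c\in\CC$ such that $\psi:=(T_i-c)\phi_w$ vanishes at $w$. We have
  just seen that $\psi(v)\ne0$. By~(B2), $\psi$ is supported on
  $\{u\mid u\le w\}$, so~\eqref{equation.p} gives
  \begin{equation*}
    p_v\psi=\Bigl(\sum_{v\le u\le w}p_v(v,u)\psi(u)\Bigr)\phi_v
           =\psi(v)\,\phi_v. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition.pivots} for $q\ne0$]
  Let $J:=\Rec(w)$. It suffices to find $a\in\cA$ with
  $a\phi_w=\one_{\clW_J}$, for then $ap_w$ is a pivot at $w$. Write $w=w_Jx$
  as in~(B3), and argue by induction on $\ell(x)$.

  If $x=1$, then $\phi_w$ lies in $F_J$, is supported on $\clW_J$, and takes
  the value $1$ at $w$. So $\phi_w=\one_{\clW_J}$.

  Otherwise choose $1\le i\le n$ with $xs_i<x$, and set $v:=ws_i$. Some
  reduced word for $w$ begins with one for $v$, which in turn begins with one
  for $w_J$. Hence $\Rec(v)=J$. If $v\alpha_i$ were a simple root $\alpha_j$,
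  we would have $w=s_jv$, and $j$ would lie in $\Rec(w)$ but not in $\Rec(v)$.
  So Lemma~\ref{lemma.descent} applies, and by induction
  $\one_{\clW_J}\in\cA\phi_v\subseteq\cA\phi_w$.
\end{proof}

This completes the proof of Theorem~\ref{theorem.main}.

\begin{example}
  In type $A_2$, where $h=3$, we have $Y_1=R_\theta R_{\alpha_1}$,
  $Y_2=R_\theta R_{\alpha_2}$, and $Y_1Y_2=T_0T_2T_1T_2$. The only elements
  not of the form $w_J$ are $s_1s_2$ and $s_2s_1$. For $v=s_2$ and $w=s_2s_1$,
  the proof of Lemma~\ref{lemma.descent} has $k=2$ and gives
  \begin{equation*}
    \phi_w(v)=\frac{q}{1+q},\qquad
    \psi(v)=\frac{1+q+q^2}{(1+q)^2}.
  \end{equation*}
  The excluded orders $2$ and $3$ appear in the denominator and the numerator.
\end{example}

\begin{remark}
  Some roots of unity other than $1$ must be excluded. In type $A_1$ at
  $q=-1$ one has $T_0=2-T_1$, so $\cA$ is commutative while $\HG$ is not. We do
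  not determine here which of the orders $2,\dots,h$ are exceptional in
  general; this is what remains of~\cite[Problem~5.2]{HST09}.
\end{remark}

\end{document}
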